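\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfh}{\mathbf h}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\title{Hidden cycles in extreme events and\\ the maximum of the extremal periodogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the largest ordinates of the periodogram of extreme
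events in a regularly varying time series. After a normalization computed from
the observed clusters of extremes, they converge to a Poisson process, however
slowly the expected number $k$ of extremes among $n$ observations grows. This
gives a test for hidden cycles with asymptotically exact level. The classical
Gumbel approximation is valid if and only if $k/\log^2n\to\infty$. We also
determine, with the sharp constant, when a cycle of unknown period can be
detected: the expected number of clusters times the relative entropy of the
cycle must exceed $\log n$.
\end{abstract}

\section{Introduction}

This paper is about the highest peaks of the periodogram of extreme events, and
about how many such events are needed to discover a cycle in their occurrence.
Classical time series analysis assesses a cycle of unknown period by Fisher's
test \cite{fisher}, which uses the largest periodogram ordinate. Davis and
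Mikosch \cite{dm99} showed that this maximum has a Gumbel limit for non-Gaussian
i.i.d.\ data, and that the largest ordinates form a Poisson process in the
limit. Lin and Liu \cite{linliu} extended the Gumbel law to stationary
processes.

Mikosch and Zhao \cite{mz14} carried the periodogram over to rare events. Let
$(X_t)$ be strictly stationary and regularly varying, let $A$ be a set bounded
away from zero, and let $a_m$ be the $(1-1/m)$-quantile of $|X_0|$, where
$m=m_n\to\infty$. Put
\[
I_t=I_{\{a_m^{-1}X_t\in A\}},\qquad p=EI_t,\qquad k=np ,
\]
so that $k$ is the expected number of extremes in a sample of size $n$. The
\emph{extremogram} of Davis and Mikosch \cite{dm09} is
$\rho_A(h)=\lim_nP(I_h=1\mid I_0=1)$. Its spectral density and the
\emph{extremal periodogram} are
\[
f_A(\la)=\sum_{h\in\bbz}\rho_A(h)\ex^{-\ii h\la},\qquad
I_{nA}(\la)=\frac mn\Big|\sum_{t=1}^n(I_t-p)\ex^{-\ii t\la}\Big|^2 .
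\]
It is proved in \cite{mz14} that finitely many ordinates of $I_{nA}$ are
asymptotically independent and exponential when $k/n^{2/3}\to\infty$.

The application in \cite{mz14} is a search for a cycle: in five-minute stock
returns, the highest peak corresponds to about one trading day. A theory for
finitely many ordinates cannot say whether such a peak is significant, because
it has been selected from about $n/2$ candidates. The permutation bands drawn
there are pointwise, and they test independence rather than the absence of a
cycle. The classical theory of the maximum does not apply either, for the
following reasons.
\begin{itemize}
\item The maximum depends on tail probabilities of order $1/n$, while each
ordinate is a sum of only about $k$ terms. For small $k$, normal approximation
fails that far out.
\item Extremes come in clusters, whose law is unknown.
\item For small $k$, ordinates at arithmetically related frequencies, such as
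$\la$ and $2\la$, or $\la$, $\omega$ and $\la+\omega$, are dependent.
\end{itemize}

We give a solution that covers all these effects. Each ordinate is compared with
the distance travelled by a planar random walk which takes one step for each
observed cluster. The smallest of the resulting $p$-values behave like the
smallest of independent uniform variables, \emph{however slowly $k$ tends to
infinity} (Theorem~\ref{th:poisson}). This yields a version of Fisher's test for
extremes which needs no model for the clusters. From it we derive that the
Gumbel law holds \emph{if and only if} $k/\log^2n\to\infty$
(Theorem~\ref{th:gumbel}).

We then ask what any method can achieve. Let $\mu$ be the expected number of
clusters, and let their intensity vary with a profile $g$ of mean one and
unknown period. Theorem~\ref{th:detect} shows, in a minimax sense, that the
cycle becomes detectable exactly at
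\begin{equation}\label{eq:boundary}
\mu\cdot\frac1{2\pi}\int_0^{2\pi}g\log g=\log n .
\end{equation}
Thus a cycle of fixed strength can be found from a number of extremes of order
$\log n$, far below the range in which the classical calibration is correct.

Section~\ref{sec:prelim} contains the conditions and the normalization, and
Section~\ref{sec:ex} verifies the conditions for standard models. The limit
theorems are stated and proved in Section~\ref{sec:max}, and the detection
boundary in Section~\ref{sec:detect}. Related work is discussed in
Section~\ref{sec:disc}. The estimates for planar random walks on which the
proofs rest are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Limits are taken as $n\to\infty$. The letters $c,C$ denote positive constants
which may change from line to line, and \emph{with high probability} means with
probability tending to one. We write $\bbt=\bbr/2\pi\bbz$.

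\subsection{Regular variation}

The $\bbr^d$-valued sequence $(X_t)$ is regularly varying with index $\alpha>0$
if, for every $h\ge0$, the measures
$P(x^{-1}(X_0,\dots,X_h)\in\cdot)/P(|X_0|>x)$ converge vaguely, as
$x\to\infty$, to a non-null Radon measure that is homogeneous of order
$-\alpha$. We assume that $A$ has positive limit measure and satisfies the
continuity conditions of \cite[Proposition 4.1]{mz14}. With $p_h=E(I_0I_h)$ we
then have $p\asymp1/m$ and $p_h/p\to\rho_A(h)$ for every $h$. Outside
Section~\ref{sec:ex}, nothing else about regular variation is used.

\subsection{The mixing and clustering conditions}

Let $\beta_h$ be the $\beta$-mixing coefficient between $(X_t)_{t\le0}$ and
$(X_t)_{t\ge h}$, and let $r=r_n$ be a sequence of integers.
\begin{itemize}
\item[(MX)] $k\to\infty$, $\log n\le r=n^{o(1)}$, $\beta_r\le n^{-10}$ and
$r^6p\to0$.
\item[(AC)] $\lim_{L\to\infty}\limsup_n\sum_{L<h\le r}p_h/p=0$.
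\item[(CS)] $E\big[(I_0+\dots+I_r)^5\mid I_0=1\big]=O(1)$.
\end{itemize}
A sequence $r=n^{o(1)}$ with $\beta_r\le n^{-10}$ exists whenever $\beta_h$
decays faster than every power. For geometric mixing one can take
$r=\lceil\log^2n\rceil$, and (MX) then allows every $k\to\infty$ with
$k=o(n/\log^{12}n)$. Condition (AC) is the anti-clustering condition of
\cite{dm09,mz14}, restricted to the set $A$. The cluster size condition (CS) is
needed only in Theorem~\ref{th:gumbel}.

Since $|p_h-p^2|\le\beta_r$ for $h\ge r$, conditions (MX) and (AC) give
\begin{equation}\label{eq:sum}
\sum_{|h|\le2r}p_h+\sum_{|h|\le n}|p_h-p^2|=O(p).
\end{equation}
They also imply that $\rho_A$ is summable and that
$f_n(\la)=p^{-1}\sum_{|h|\le r}(p_h-p^2)\ex^{-\ii h\la}$ converges to
$f_A(\la)$ uniformly.

By passing to subsequences, it suffices in all proofs to consider the
\emph{sparse case} $k=n^{o(1)}$ and the \emph{dense case} $k\ge n^\delta$ for
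some $\delta>0$.

We use the inequalities of Hoeffding and Bernstein, including their
sub-Gaussian and sub-exponential forms \cite[Chapter 2]{versh}, and three
further results.

\emph{Berbee's coupling} \cite{berbee}. Up to $n$ blocks of the sequence that
are separated by at least $r$ time units coincide, with probability at least
$1-n\beta_r$, with independent copies of these blocks.

\emph{Gaussian approximation.} Let $S$ be a sum of independent centered vectors
$\xi_l$ in $\bbr^s$, and let $N$ be centered Gaussian with the same covariance
matrix $\Sigma$. If $|\xi_l|\le\tau$, Zaitsev \cite{zaitsev} proved that
\begin{equation}\label{eq:zaitsev}
P(S\in U)\le P(N\in U^\vep)+C_s\,\ex^{-\vep/(C_s\tau)}
\end{equation}
for all Borel sets $U$ and $\vep>0$, and likewise with $S$ and $N$ exchanged.
Here $U^\vep$ is the $\vep$-neighborhood of $U$.

\emph{The Berry--Esseen bound} \cite{bentkus}. In the same notation, for convex
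$U$,
\begin{equation}\label{eq:be}
|P(S\in U)-P(N\in U)|\le C_s\sum_lE|\Sigma^{-1/2}\xi_l|^3 .
\end{equation}

\subsection{Clusters and the normalized periodogram}

Split the times $t\in\{1,\dots,n\}$ with $I_t=1$ wherever two consecutive ones
are more than $r$ apart. This is the usual runs declustering. It produces $K$
clusters $T_l+S_l$, $l=1,\dots,K$, where $T_l$ is the first time in the cluster
and $S_l\ni0$ is its \emph{shape}. Put
\[
w_l(\la)=\sum_{h\in S_l}\ex^{-\ii h\la},\qquad
D(\la)=\sum_{l=1}^Kw_l(\la)\ex^{-\ii T_l\la},\qquad
V(\la)=\sum_{l=1}^K|w_l(\la)|^2 .
\]
At the Fourier frequencies $\la_j=2\pi j/n$, $1\le j<n/2$, we have
$I_{nA}(\la_j)=(m/n)|D(\la_j)|^2$.

For $\bfa=(a_1,\dots,a_K)\in[0,\infty)^K$ and independent uniform angles
$\phi_l$, let
\[
R=\Big|\sum_{l=1}^Ka_l\ex^{\ii\phi_l}\Big|,\qquad \ov G_\bfa(t)=P(R\ge t).
\]
If at least two of the $a_l$ are positive, then $\ov G_\bfa$ is continuous, and
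it is strictly decreasing where it lies in $(0,1)$. It can be computed from
Kluyver's formula \cite{kluyver} in terms of Bessel functions,
\[
1-\ov G_\bfa(t)=t\int_0^\infty\mathsf J_1(tx)\prod_{l=1}^K\mathsf J_0(a_lx)\,dx .
\]
With $\bfa(\la)=(|w_l(\la)|)_{l\le K}$ we define the $p$-values and the
self-normalized ordinates
\[
P_j=\ov G_{\bfa(\la_j)}\big(|D(\la_j)|\big),\qquad
W_j=|D(\la_j)|^2/V(\la_j),
\]
where $0/0=0$. Both depend only on $I_1,\dots,I_n$ and $r$.

For $B\ge1$, call $\bfa$ \emph{$B$-balanced} if $\sum_la_l^2\le BK$ and at least
$K/B$ of the $a_l$ are at least $1/B$.

\section{Examples}\label{sec:ex}

We show that (AC) and (CS) follow from (MX) in the standard models.

\subsection{Finitely dependent sequences and stochastic volatility}

Suppose that $p_h=O(p^2)$ uniformly in $h>h_0$, for some fixed $h_0$. Then (AC)
holds. So does (CS), because
$E[(\sum_{h_0<h\le r}I_h)^5\mid I_0=1]=O(r^6p)$. This covers i.i.d.\ sequences
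and moving averages and max-moving averages of finite order.

It also covers $X_t=\sigma_tZ_t$, where $(Z_t)$ is i.i.d.\ regularly varying and
$(\sigma_t)$ is independent of it with $E\sigma_0^{2\alpha+\vep}<\infty$.
Indeed, Potter's bounds give
$P(I_t=1\mid\sigma_t)\le Cp(1\vee\sigma_t)^{\alpha+\vep/2}$. Here
$f_A\equiv1$, and $(X_t)$ inherits the mixing rate of $(\sigma_t)$.

\subsection{ARMA and GARCH processes}

We use a drift condition, following Mikosch and Wintenberger \cite{mw}. Let
$X_t$ and $U_t\ge0$ be functions of the state $Y_t$ of a stationary Markov
chain. Suppose that for some $\gamma\in(0,1)$ and levels $x=x_n$ with
$r/x\to0$,
\begin{equation}\label{eq:drift}
E(U_1\mid Y_0)\le\gamma U_0+C,\qquad I_t\le I_{\{U_t>x\}},\qquad
E(U_0;U_0>x)=O(xp).
\end{equation}
Markov's inequality gives $p_h\le Cp(\gamma^h+1/x)$, hence (AC). Choose
$\vep>0$ with $(2\ex^\vep-1)\gamma\le1$. Since
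$\ex^{\vep I_1}(1+U_1/x)\le1+(2\ex^\vep-1)U_1/x$, iteration yields
\[
E\big(\ex^{\vep(I_1+\dots+I_r)}\mid Y_0\big)\le(1+U_0/x)(1+C/x)^r .
\]
Multiplying by $I_0$ and taking expectations, we obtain (CS).

Fix $s\in(\alpha/2,\alpha)$ and take $x=ca_m^s$. For a causal ARMA process with
regularly varying noise, let $U_t=\|Y_t\|^s$, where $Y_t$ is the state vector
and the norm makes the transition matrix a contraction. For a GARCH(1,1) process
$X_t=\sigma_tZ_t$ under the conditions of \cite{bdm}, let $U_t=\sigma_{t+1}^s$.
In both cases the first two relations in \eqref{eq:drift} follow from the
recursion, and the third from Karamata's theorem. Both processes are
geometrically $\beta$-mixing under the usual conditions on the noise density
\cite{pt,fz}. Since $\rho_A$ decays geometrically, $f_A$ is analytic and has at
most finitely many zeros in $[0,\pi]$.

\section{The largest ordinates of the periodogram}\label{sec:max}

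\subsection{The limit theorems}

Let $\Pi\subset[0,\pi]$ be a finite union of non-degenerate closed intervals on
which $f_A>0$. Typically $\Pi=[0,\pi]$. Put
$\cJ=\{1\le j<n/2:\la_j\in\Pi\}$ and $q=\#\cJ$.

\begin{theorem}\label{th:poisson}
Assume {\rm(MX)} and {\rm(AC)}. Then the point process with points
$(\la_j,qP_j)$, $j\in\cJ$, converges in distribution to a Poisson process on
$\Pi\times[0,\infty)$ with intensity $|\Pi|^{-1}d\la\,dy$. In particular,
\[
P\Big(q\min_{j\in\cJ}P_j>y\Big)\to\ex^{-y},\qquad y\ge0 .
\]
\end{theorem}

Hence the test which declares a cycle when $q\min_jP_j\le-\log(1-\gamma)$ has
asymptotic level $\gamma$. The condition $k\to\infty$ cannot be dropped, since
otherwise the sample need not contain any extreme. The next result says when the
random walk may be replaced by its Gaussian limit.

\begin{theorem}\label{th:gumbel}
Assume {\rm(MX)}, {\rm(AC)} and {\rm(CS)}, and let
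$M_n=\max_{j\in\cJ}W_j-\log q$.
\begin{enumerate}
\item[\rm(1)] If $k/\log^2n\to\infty$, then $M_n$ converges in distribution to
the Gumbel law $\exp(-\ex^{-x})$.
\item[\rm(2)] If $k\asymp\log^2n$, then $M_n-\log\Lambda_n$ converges to the
Gumbel law, where
\[
\Lambda_n=\frac1q\sum_{j\in\cJ}\exp\Big(-\frac{\kappa_j\log^2q}4\Big),\qquad
\kappa_j=\frac{\sum_l|w_l(\la_j)|^4}{V(\la_j)^2}.
\]
The shift $\log\Lambda_n$ is bounded in probability, and it is at most $-c$ with
high probability.
\item[\rm(3)] If $k/\log^2n\to0$, then $M_n\to-\infty$ in probability.
\end{enumerate}
Consequently $M_n$ converges to the Gumbel law if and only if
$k/\log^2n\to\infty$.
\end{theorem}

\subsection{The structure of the clusters}

\begin{lemma}\label{le:clusters}
Assume {\rm(MX)}, and for {\rm(2)} and {\rm(3)} also {\rm(AC)}.
\begin{enumerate}
\item[\rm(1)] With high probability all clusters have diameter at most
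$Cr\log n$, and at most $r$ in the sparse case.
\item[\rm(2)] $\sup_\la|V(\la)/k-f_n(\la)|$ is $o_P(1)$, and it is
$o_P(1/\log n)$ in the dense case.
\item[\rm(3)] For every $\vep>0$ there is $B$ such that, for large $n$ and with
probability at least $1-\vep$, we have $k/B\le K\le2k$ and $\bfa(\la)$ is
$B$-balanced for all $\la\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cluster that starts at $t$ and has diameter larger than $sr$ meets each
interval $(t+ir,t+(i+1)r]$, $1\le i\le s$. Using the intervals with odd $i$, we
see that for large $n$ this has probability at most
$p(rp)^{\lceil s/2\rceil}+2\beta_r$. Sum over $t$, with
$s=\lceil4\log n\rceil$ in general and $s=1$ in the sparse case, to get (1).

Let $\Delta$ be the number of ordered pairs of times that lie in the same
cluster and are more than $r$ apart. The same bound gives
$E\Delta=O(kr^3p+n^{-5})=o(k/\log n)$. With $N_h=\sum_{t=1}^{n-h}I_tI_{t+h}$ we
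have
\[
\Big|V(\la)-\sum_{|h|\le r}N_{|h|}\ex^{-\ii h\la}\Big|\le\Delta,\qquad
\sum_{|h|\le r}EN_{|h|}\ex^{-\ii h\la}=kf_n(\la)+O(krp).
\]
For $0\le h\le r$, the modulus of $\cov(I_0I_h,I_tI_{t+h})$ is at most
$p_t+p^2$, and it is at most $\beta_r$ if $|t|>2r$. Hence $\var(N_h)=O(k)$ by
\eqref{eq:sum}, and
\[
\sum_{h=0}^rE|N_h-EN_h|\le C(L+1)\sqrt k+2k\sum_{L<h\le r}p_h/p .
\]
Part (2) follows by taking $L$ large and fixed, or $L=r$ in the dense case.

For (3), put $f_*=\min_\Pi f_A$. In a cluster with at least $4L+2$ points, at
least half of the ordered pairs are more than $L$ apart. Therefore
\[
\sum_l|S_l|^2I_{\{|S_l|\ge4L+2\}}\le4\sum_{L<h\le r}N_h+2\Delta .
\]
For large $L$ the right-hand side is at most $kf_*/4$ with probability at least
$1-\vep/2$. With high probability we also have $K\le N_0\le2k$,
$\sup_\la V(\la)\le Ck$ and $\min_\Pi V\ge3kf_*/4$. On these events, for every
$\la\in\Pi$, the clusters with $|S_l|<4L+2$ and $|w_l(\la)|^2>f_*/8$ contribute
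at least $kf_*/4$ to $V(\la)$. So there are at least $kf_*/(4(4L+2)^2)$ of
them, which proves (3).
\end{proof}

\begin{lemma}\label{le:uniform}
Assume {\rm(MX)} in the sparse case. With high probability the family
$(T_l,S_l)$ coincides, up to relabeling, with a family in which, given $K$ and
the shapes, the $T_l$ are independent and uniform on $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $\zeta_t=\{0\le h\le r:I_{t+h}=1\}$ if $I_t=1$ and
$I_{t-1}=\dots=I_{t-r}=0$, and let $\zeta_t=\emptyset$ otherwise. With high
probability no extreme occurs within distance $r$ of $1$ or $n$. By
Lemma~\ref{le:clusters}(1), the clusters are then, with high probability,
exactly the pairs $(t,\zeta_t)$ with $\zeta_t\ne\emptyset$.

We compare these pairs with the Poisson process on
$\{1,\dots,n\}\times\{\text{shapes}\}$ that has the same intensity. By
stationarity this intensity is a product measure, so the Poisson process has the
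stated property.

Divide $\{1,\dots,n\}$ into large blocks of length $b=\lfloor\sqrt n\rfloor$,
separated by small blocks of length $3r$. In both processes the small blocks are
empty with probability $1-O(kr/\sqrt n)$. By Berbee's coupling the large blocks
may be taken independent. Two times with $\zeta_t\ne\emptyset$ are more than $r$
apart. Hence, in both processes, the expected number of pairs of points in a
large block is at most $b^2(p^2+\beta_r)$. As the intensities agree, the laws of
the two patterns in a block are within $Cb^2(p^2+\beta_r)$ in total variation.
The sum over all blocks is $O(k^2/\sqrt n)=o(1)$.
\end{proof}

\subsection{Fourier sums with uniform times}

The following proposition is the main step.

\begin{proposition}\label{pr:main}
Let $K\to\infty$ with $K=n^{o(1)}$, and let $T_1,\dots,T_K$ be independent and
uniform on $\{1,\dots,n\}$. Let $\cJ\subset\{1\le j<n/2\}$ have $q\ge cn$
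elements. For $j\in\cJ$, let $w_{1j},\dots,w_{Kj}$ be complex numbers whose
moduli form a $B$-balanced vector $\bfa_j$, and put
\[
D_j=\sum_{l=1}^Kw_{lj}\ex^{-\ii T_l\la_j},\qquad P_j=\ov G_{\bfa_j}(|D_j|).
\]
Let $Y_j\subset[0,y_0]$ be unions of a bounded number of intervals, with
$q^{-1}\sum_j|Y_j|\to y$. Then $N=\#\{j\in\cJ:qP_j\in Y_j\}$ converges in
distribution to the Poisson law with mean $y$.
\end{proposition}

\begin{proof}
\emph{Step 1: relations.} Call $\bfh\in\bbz^s\setminus\{0\}$ a \emph{relation}
for $(j_1,\dots,j_s)$ if $\sum_ih_ij_i\equiv0$ modulo $n$. Its \emph{height} is
$|\bfh|=\max_i|h_i|$. A given $\bfh$ is a relation for at most $|\bfh|n^{s-1}$
sequences. Let $c_0\in(0,1]$ be the constant in Lemma~\ref{le:walk}(3), and put
$H_s=n^{c_0/4^s}$. Then, for large $n$,
\[
2H_s^2\le H_{s-1},\qquad H_s^{s+1}\le n^{c_0/2}.
\]
Call $(j_1,\dots,j_s)$ \emph{free} if for each $i\le s$ the sequence
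$(j_1,\dots,j_i)$ has no relation of height at most $H_i$. All but $o(n^s)$
sequences are free, and the entries of a free sequence are distinct. Call a
sequence of distinct entries \emph{critical} if it is not free but becomes free
when its last entry is removed.

The vector $-T_l(\la_{j_1},\dots,\la_{j_s})$ is uniform on a finite subgroup
$\Gamma$ of $\bbt^s$. The non-zero characters that are trivial on $\Gamma$ are
exactly the relations. Suppose that $\Gamma'\supset\Gamma$ is a closed subgroup
on which all relations of height at most $H_s$ are trivial. By
Lemma~\ref{le:group} we may replace these $K$ vectors by independent uniform
vectors on $\Gamma'$, moving each by at most $H_s^{-1/2}$. This changes each
$D_{j_i}$ by at most $BKH_s^{-1/2}\le n^{-c}$. Denote the new $p$-values by
$P^*_{j_i}$. By Lemma~\ref{le:walk}(2), deterministically and uniformly,
\begin{equation}\label{eq:replace}
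q|P_{j_i}-P_{j_i}^*|=o(1)\qquad\text{whenever}\qquad
q\min(P_{j_i},P^*_{j_i})\le y_0+1 .
\end{equation}

\emph{Step 2: free sequences.} Here we may take $\Gamma'=\bbt^s$. The
$P^*_{j_i}$ are then independent and uniform on $[0,1]$, and
\eqref{eq:replace} gives, uniformly,
\begin{equation}\label{eq:free}
P(qP_{j_i}\in Y_{j_i},\,i\le s)=q^{-s}\Big(\prod_{i\le s}|Y_{j_i}|+o(1)\Big).
\end{equation}

\emph{Step 3: critical sequences.} We show that for every $s\ge1$,
\begin{equation}\label{eq:critical}
\sum_{(j_1,\dots,j_s)\ \rm critical}P(qP_{j_i}\le y_0,\,i\le s)\to0 .
\end{equation}
A critical sequence has a relation $\bfh$ with $|\bfh|\le H_s$ and $h_s\ne0$. We
choose $\bfh$ so that it generates all relations proportional to it. If $\bfh'$
is any relation of height at most $H_s$, then $h_s\bfh'-h'_s\bfh$ has last
coordinate zero and height at most $2H_s^2\le H_{s-1}$, so it vanishes. Thus
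$\bfh'\in\bbz\bfh$, and we may take
$\Gamma'=\{\phi\in\bbt^s:\bfh\cdot\phi=0\}$. By \eqref{eq:replace} it suffices
to bound
\[
\pi(\bfh)=P(qP^*_{j_i}\le y_0+1,\,i\le s).
\]

Suppose first that $h=|\bfh|\ge2$, attained at coordinate $i$. Under the uniform
law on $\Gamma'$ the other $s-1$ coordinates are independent and uniform. Given
them, the $i$th coordinate is uniform on $h$ equally spaced points.
Lemma~\ref{le:walk}(3) yields
\[
\pi(\bfh)\le Cn^{-(s-1)}\big(n^{-c_0}+h^{-c_0K}\big).
\]
There are $O(h^{s-1})$ vectors of height $h$. So these sequences contribute to
\eqref{eq:critical} at most
\[
C\sum_{2\le h\le H_s}h^s\big(n^{-c_0}+h^{-c_0K}\big)\to0 .
\]

Now let $|\bfh|=1$. The $j_i$ are distinct and lie in $[1,n/2)$, so $\bfh$ has
$e\ge3$ non-zero coordinates, say the first $e$. Let $E_i\subset\bbt^K$ be the
set of angles for which $qP^*_{j_i}\le y_0+1$, reflected if $h_i=-1$. It has
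Haar measure $O(1/n)$, and it is a translate of a set of the kind in
Lemma~\ref{le:walk}(4). By Parseval's identity and the Cauchy--Schwarz
inequality,
\[
\|I_{E_1}*I_{E_2}\|_2^2\le\|I_{E_1}*I_{E_1}\|_2\,\|I_{E_2}*I_{E_2}\|_2=o(n^{-3}).
\]
Also $\|I_{E_3}*\dots*I_{E_e}\|_2=O(n^{-1/2-(e-3)})$. The last $s-e$ coordinates
are independent of the others, so
\[
\pi(\bfh)\le Cn^{-(s-e)}(I_{E_1}*\dots*I_{E_e})(0)=o(n^{-(s-1)}).
\]
Only $O(n^{s-1})$ sequences have a relation of height one. This proves
\eqref{eq:critical}.

\emph{Step 4: conclusion.} Let $F_s$ and $F'_s$ be the numbers of free and of
critical sequences of length $s$ with all entries in $\{j:qP_j\in Y_j\}$, and
put $F_0=1$. Then $EF_s\to y^s$ by \eqref{eq:free}, $EF'_s\to0$ by
\eqref{eq:critical}, and
\[
F_{s+1}+F'_{s+1}=F_s\,(N-s).
\]
It follows that $EN$ is bounded, that $F_s=N(N-1)\cdots(N-s+1)$ with high
probability, and that $E(F_sN)$ is bounded. Since $F_s\le N^s$, the last fact
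makes $F_s$ uniformly integrable. Hence every subsequential limit of $N$ has
factorial moments $y^s$, and so it is Poisson.
\end{proof}

\subsection{Proof of Theorem~\ref{th:poisson}}

By Kallenberg's criterion \cite[Theorem 4.7]{kall}, it suffices to show that the
number of points in each finite union of bounded rectangles has the correct
Poisson limit.

\emph{The sparse case.} Apply Lemma~\ref{le:uniform} and condition on $K$ and
the shapes. On the event of Lemma~\ref{le:clusters}(3),
Proposition~\ref{pr:main} gives the required limit. The convergence is uniform
on that event, because the proposition holds for arbitrary deterministic
sequences of weights. Now let $\vep\downarrow0$.

\emph{The dense case.} Here we use Gaussian approximation, as in
\cite{dm99,linliu}. Write $D_j=D(\la_j)=\sum_t(I_t-p)\ex^{-\ii t\la_j}$. Expand
the second moments according to the lag $h$. Each sum over $t$ differs from a
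complete sum of roots of unity by $O(|h|)$. By \eqref{eq:sum}, uniformly in
$j,j'\in\cJ$,
\begin{equation}\label{eq:cov}
E(D_j\ov D_{j'})=kf_n(\la_j)I_{\{j=j'\}}+O(1),\qquad E(D_jD_{j'})=O(1).
\end{equation}

Take large blocks of length $b=\lfloor n^{\delta/10}\rfloor$, separated by small
blocks of length $r$. Apply Berbee's coupling to each of the two families. The
small blocks contribute to $D_j$ a sum of independent terms bounded by $r$, with
total variance $O(kr/b)$ by \eqref{eq:sum}. By Bernstein's inequality this
contribution is at most $\sqrt k\,n^{-c}$ for all $j$, with high probability.

Let $D'_j$ be the sum over the independent large blocks. For distinct
$j_1,\dots,j_s$, consider the vector of real and imaginary parts of
$D'_{j_i}/(kf_n(\la_{j_i}))^{1/2}$, $i\le s$. By \eqref{eq:cov} and the variance
bound for the small blocks, its covariance matrix is
$\frac12\mathrm{Id}+O(n^{-c})$. Its summands are bounded by
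$Cb/\sqrt k\le Cn^{-2\delta/5}$. Apply \eqref{eq:zaitsev} with
$\vep=n^{-\delta/5}$. For $W'_j=|D'_j|^2/(kf_n(\la_j))$ and bounded $x_i$ we
obtain, uniformly,
\[
P(W'_{j_i}>\log q+x_i,\,i\le s)=q^{-s}\ex^{-(x_1+\dots+x_s)}(1+o(1)).
\]
By the method of factorial moments, the points $(\la_j,W'_j-\log q)$ converge to
a Poisson process on $\Pi\times(-\infty,\infty]$ with intensity
$|\Pi|^{-1}d\la\,\ex^{-x}dx$.

In particular $\max_jW'_j=O_P(\log n)$, and Lemma~\ref{le:clusters}(2) then
gives $\max_j|W_j-W'_j|=o_P(1)$. By parts (1) and (2) of the same lemma,
$\kappa_j\le\max_l|w_l(\la_j)|^2/V(\la_j)\le n^{-c}$ for all $j\in\cJ$ with high
probability. Lemma~\ref{le:tail}(1) shows that $P_j=\ex^{-W_j}(1+o(1))$
uniformly when $\frac12\log n\le W_j\le2\log n$. Smaller values of $W_j$ give
$qP_j\to\infty$ by monotonicity, and with high probability larger values do not
occur. The change of variable $y=\ex^{-x}$ completes the proof.\qed

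\subsection{Proof of Theorem~\ref{th:gumbel}}

In the dense case, (1) has just been proved. In the sparse case, use
Lemma~\ref{le:uniform} and condition on $K$ and the shapes. Put
\[
y_j(x)=q\,\ov G_{\bfa(\la_j)}\Big(\sqrt{V(\la_j)(\log q+x)}\Big).
\]
The event $W_j\ge\log q+x$ implies $qP_j\le y_j(x)$, and the two events agree
when $0<y_j(x)<q$.

Suppose first that $k\ge\log^{7/4}n$. By (CS) and Lemma~\ref{le:clusters}(1),
$\sum_l|S_l|^5=O_P(k)$. Hence, uniformly in $j\in\cJ$,
\[
\frac1K\le\kappa_j=O_P(1/k),\qquad
\log n\cdot\frac{\max_l|w_l(\la_j)|^2}{V(\la_j)}=O_P(k^{-3/5}\log n)=o_P(1).
\]
Lemma~\ref{le:tail}(1) gives, uniformly in $j$ and in bounded $x$,
\[
y_j(x)=(1+o_P(1))\exp\big(-x-(1+o_P(1))\kappa_j\log^2q/4\big).
\]
On the event of Lemma~\ref{le:clusters}(3), Proposition~\ref{pr:main} with
$Y_j=[0,y_j(x)]$ shows that the conditional probability of $M_n<x$ is
$\exp(-q^{-1}\sum_jy_j(x))+o_P(1)$, uniformly in bounded $x$. This proves (1),
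and it proves (3) when $k\ge\log^{7/4}n$. Replacing $x$ by $x+\log\Lambda_n$
proves (2).

If $k<\log^{7/4}n$, Lemma~\ref{le:tail}(2) gives
$\max_jy_j(x)\le C\sqrt{\log n}\,\exp(-c\log^{1/4}n)\to0$ on the same event.
Then (3) follows from Proposition~\ref{pr:main} with $y=0$. The last assertion
follows from (1)--(3) by taking subsequences.\qed

\section{Detecting a hidden cycle}\label{sec:detect}

We now allow the indicators $(I_t)_{t\in\bbz}$ to form a non-stationary
triangular array. Let $\log n\le r=n^{o(1)}$, and define the clusters as before.
Let $J_t$ be the indicator that a cluster starts at time $t$, and put
$\mu=EK=\sum_{t=1}^nEJ_t$. Call the array \emph{admissible} if
\[
\mu\to\infty,\qquad r^6\mu/n\to0,\qquad \sup_tEI_t=O(\mu/n),\qquad
\beta_r\le n^{-10},
\]
where $\beta_r$ is now the supremum of the mixing coefficients over all starting
times. The stationary arrays of Section~\ref{sec:max} are admissible by
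Lemma~\ref{le:clusters}(3).

Fix a non-constant real trigonometric polynomial $F$ with mean zero, the
\emph{waveform}. With $\int$ denoting the average over $\bbt$, put
\[
M_F(z)=\int\ex^{zF},\qquad H_F(x)=\sup_{z\ge0}\big(zx-\log M_F(z)\big).
\]
For $0<x<\max F$ the supremum is attained at the point $z$ where
$g=\ex^{zF}/M_F(z)$ satisfies $\int gF=x$, and then $H_F(x)=\int g\log g$. On
each interval $(0,\max F-\vep_0]$ we have $z\asymp x$, $H_F(x)\asymp x^2$ and
$xH_F'(x)=O(H_F(x))$. Moreover $H_F(x)\sim x^2/(2\int F^2)$ as $x\to0$.

We define the \emph{strength} of the cycle and its estimator by
\[
\varrho=\frac1\mu\sup_{\la,\chi}\sum_{t=1}^n\Big(EJ_t-\frac\mu n\Big)F(\la t-\chi),
\qquad
\wh\varrho=\frac1K\sup_{\la,\chi}\sum_{t=1}^n\Big(J_t-\frac Kn\Big)F(\la t-\chi).
\]
The suprema run over all real frequencies and phases. For $F=\cos$, the
statistic $K^2\wh\varrho^{\,2}/n$ is the maximum of the periodogram of the
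cluster times. For $\vep>0$, let $\Phi_\vep$ be the test that rejects
stationarity when $K\ge1$ and
\[
K\,H_F(\wh\varrho)>(1+\vep)\log n .
\]

\begin{theorem}\label{th:detect}
Let $\mu_n\to\infty$ with $r^6\mu_n/n\to0$, and let
$0<\varrho_n\le\max F-\vep_0$ for some $\vep_0>0$.
\begin{enumerate}
\item[\rm(1)] Suppose that $\liminf\mu_nH_F(\varrho_n)/\log n>1+\vep$. Consider
any admissible array with $\mu\sim\mu_n$. The probability that $\Phi_\vep$
rejects tends to zero if the array is stationary, and to one if
$\varrho\ge\varrho_n$.
\item[\rm(2)] Suppose that $\limsup\mu_nH_F(\varrho_n)/\log n<1$. Fix
$\psi_0=1$ and $\psi_1,\dots,\psi_d\in[0,1]$, let $(Z_t)$ be i.i.d.\ with
$P(Z_t\le x)=\exp(-x^{-\alpha})$, and put
\[
X_t=\max_{0\le i\le d}\psi_i\,g_{t-i}^{1/\alpha}Z_{t-i},\qquad
I_t=I_{\{X_t>(n/\mu_n)^{1/\alpha}\}} .
\]
Let $\mathbb P_0$ be the law for $g_t\equiv1$. There are a profile
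$g=\ex^{z_nF}/M_F(z_n)$ and a set $\cK\subset\{1,\dots,n\}$ with the following
properties. The laws $\mathbb P_j$ given by $g_t=g(\la_jt)$, $j\in\cK$, are
admissible, with $\mu\sim\mu_n$ and $\varrho\ge\varrho_n$. Every test based on
$I_1,\dots,I_n$ satisfies
\[
\mathbb P_0(\text{reject})+\max_{j\in\cK}\mathbb P_j(\text{accept})\ge1-o(1).
\]
\end{enumerate}
\end{theorem}

This is the boundary \eqref{eq:boundary}. The test in (1) uses neither the
period nor the law of the clusters, and (2) shows that no test does better even
when the dependence structure is known. In the model of (2) we have
$\mu\sim\theta k$, where $\theta=1/\sum_i\psi_i^\alpha$ is the extremal index.
So clustering raises the required number of extremes by exactly the factor
$1/\theta$. For a weak sinusoidal cycle $g\approx1+a\cos$, the boundary is
$\theta ka^2=4\log n$.

\begin{proof}[Proof of {\rm(1)}]
We have $J_tJ_{t'}=0$ for $0<|t-t'|\le r$, and
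$E(J_tJ_{t'})\le C(\mu/n)^2+\beta_r$ for $|t-t'|>r$. Also
$|\cov(J_t,J_{t'})|\le\beta_r$ for $|t-t'|>2r$. Hence, for bounded real $v_t$
and $U\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:var}
\var\Big(\sum_{t\in U}J_tv_t\Big)=\sum_{t\in U}v_t^2EJ_t+o(|U|\mu/n).
\end{equation}
In particular $K/\mu\to1$ in probability. Put
\[
v_t=F(\la t-\chi)-\frac1n\sum_{s=1}^nF(\la s-\chi),\qquad
Y(\la,\chi)=\sum_{t=1}^nJ_tv_t ,
\]
so that $K\wh\varrho=\sup Y$ and $\mu\varrho=\sup EY$.

If $\varrho\ge\varrho_n$, apply \eqref{eq:var} at a point where $EY$ is
maximal. Since $\mu\varrho_n^2\to\infty$, we get
$\wh\varrho\ge(1-o_P(1))\varrho_n$, and the test rejects with high probability.

Now let the array be stationary. Then (MX) holds, with $k\asymp\mu$. Define
$x_K$ by $KH_F(x_K)=(1+\vep)\log n$. With high probability $x_K\le\varrho_n$ and
$x_K\asymp(\log n/K)^{1/2}$.

Fix a large integer $L$ and a small $\eta>0$. Consider the grid of $nL^2$ points
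with spacing $2\pi/(nL)$ in $\la$ and $2\pi/L$ in $\chi$. Call $\la$
\emph{exceptional} if $h\la$ is within $n^{\eta-1}$ of $2\pi\bbz$ for some
$1\le h\le\log n$. For large $n$, at most $n^{2\eta}$ grid points are
exceptional. For the other $\la$ we have
$|n^{-1}\sum_t\ex^{\ii h\la t}|\le\pi n^{-\eta}$ for $1\le h\le\log n$. So the
empirical law of the $v_t$ tends, uniformly, to the law of $F$ at a uniform
angle. Since $\sum_tv_t=0$, it follows that, uniformly for bounded $z>0$,
\begin{equation}\label{eq:mgf}
\frac1n\sum_t\ex^{zv_t}-1=\frac1n\sum_t(\ex^{zv_t}-1-zv_t)=(1+o(1))(M_F(z)-1).
\end{equation}

In the sparse case, Lemma~\ref{le:uniform} lets us treat $Y$, given $K$, as a
sum of $K$ i.i.d.\ bounded centered terms. Hoeffding's inequality, and
Chernoff's bound with \eqref{eq:mgf}, give the conditional estimates
\begin{align}
P(|Y|>Kx)&\le2\ex^{-cKx^2}&&\text{for all }\la,\label{eq:crude}\\
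P(Y>Kx)&\le\ex^{-(1-o(1))KH_F(x)}&&\text{for non-exceptional $\la$ and }x\le\varrho_n .
\label{eq:sharp}
\end{align}

In the dense case, $J_1,\dots,J_n$ agree with high probability with the
stationary sequence $I_t\prod_{h=1}^r(1-I_{t-h})$. We may center this sequence,
because $\sum_tv_t=0$. Use large blocks of length
$\lfloor n^{\delta/10}\rfloor$, small blocks of length $2r$ and Berbee's
coupling. As in the proof of Theorem~\ref{th:poisson}, the small blocks
contribute $o_P(\sqrt\mu)$ uniformly on the grid. By \eqref{eq:var} the sum over
the large blocks has variance $O(\mu)$, and at most $(1+o(1))\mu\int F^2$ for
non-exceptional $\la$. Bernstein's inequality gives \eqref{eq:crude} and
\eqref{eq:sharp} for this sum, with $\mu$ in place of $K$, in the range
$x\asymp(\log n/\mu)^{1/2}$. Only this range is used below, so both cases can be
finished together.

By \eqref{eq:crude}, with high probability $\max_{\rm grid}|Y|\le CKx_K$, where
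$C$ does not depend on $L$. The function $Y$ is a trigonometric polynomial of
degree $O(n)$ in $\la$ and $O(1)$ in $\chi$. By the inequality
$\|f'\|_\infty\le\deg(f)\|f\|_\infty$, it differs from its value at the nearest
grid point by at most $(C/L)\|Y\|_\infty$. For large $L$ this gives
$\|Y\|_\infty\le2\max_{\rm grid}|Y|$. Hence, outside an event of vanishing
probability, rejection implies $\max_{\rm grid}Y>(1-C/L)Kx_K$.

Choose $L$ so large that $KH_F((1-C/L)x_K)\ge(1+\vep/2)\log n$. By
\eqref{eq:crude} and \eqref{eq:sharp}, the rejection probability is at most
\[
2n^{2\eta-c}+L^2n^{-\vep/2+o(1)}+o(1),
\]
where $c$ does not depend on $\eta$. Take $\eta<c/2$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Choose $\eta>0$ so small that
$\varrho'=\max((1+\eta)\varrho_n,\mu_n^{-1/2})$ satisfies
$\varrho'\le\max F-\vep_0/2$ and $\mu_nH_F(\varrho')\le(1-2\eta)\log n$ for
large $n$. Choose $z=z_n$ with $\int gF=\varrho'$. Then $z\asymp\varrho'$ and
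$g=1+O(z)$.

Select $\cK$ greedily so that $hj+h'j'\not\equiv0$ modulo $n$ for distinct
$j,j'\in\cK$ and all $(h,h')\ne(0,0)$ with $|h|,|h'|\le\log n$. Each selected
index excludes $O(\log^3n)$ others, so $\#\cK\ge cn/\log^3n$. The functions $g$,
$gF$ and $g\log g$ are entire, and their Fourier coefficients are
$O(\ex^{-20|h|})$ uniformly in $n$. For $f$ any of these three functions and
distinct $j,j'\in\cK$, it follows that
\begin{equation}\label{eq:orth}
\frac1n\sum_{t=1}^nf(\la_jt)=\int f+O(n^{-10}),\qquad
\frac1n\sum_{t=1}^n(g(\la_jt)-1)(g(\la_{j'}t)-1)=O(n^{-10}).
\end{equation}

\emph{The laws have the stated properties.} They are $d$-dependent, and
$EI_t=O(\mu_n/n)$. Since $\psi_0=1\ge\psi_i$, a cluster starts at $t>r\ge d$
exactly when $g_t^{1/\alpha}Z_t$ exceeds the threshold and
$I_{t-1}=\dots=I_{t-r}=0$. Hence, for some constants $b_i\in[0,1]$ and
$c_n\to1$,
\[
EJ_t=\big(1-\ex^{-g_t\mu_n/n}\big)\exp\Big(-\frac{\mu_n}n\sum_{i=1}^{r+d}b_ig_{t-i}\Big)
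=c_n\frac{\mu_n}n\big(g_t+O(zr\mu_n/n)\big).
\]
By \eqref{eq:orth}, $\mu\sim\mu_n$. Evaluate the supremum defining $\varrho$ at
$(\la_j,0)$, where $\sum_tF(\la_jt)=0$. This gives
$\varrho\ge(1-o(1))\varrho'-O(r/n)\ge\varrho_n$ for large $n$.

\emph{The laws cannot be distinguished.} Represent $g_t^{1/\alpha}Z_t$ as the
largest point of a Poisson process that has $g_tx^{-\alpha}$ points above $x$ on
average. The numbers $\xi_t$ of points above the threshold are independent and
Poisson with means $g_t\mu_n/n$. Given the $\xi_t$, the law of these points does
not depend on $(g_t)$, and they determine the $I_t$. With high probability
$\xi_{1-d}=\dots=\xi_0=0$. So it suffices to consider tests based on
$\xi_1,\dots,\xi_n$.

Let $\mathcal L_j$ be the likelihood ratio of $\mathbb P_j$ to $\mathbb P_0$ for
these counts. By \eqref{eq:orth}, under $\mathbb P_j$ the variable
$\log\mathcal L_j$ has mean $\mu_nH_F(\varrho')+o(1)$. Its variance is
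$O(\mu_nz^2)=O(\log n)$. Therefore
$\mathbb P_j(\mathcal L_j>n^{1-\eta})\to0$ uniformly in $j$. For $j\ne j'$,
\[
\mathbb E_0(\mathcal L_j\mathcal L_{j'})
=\exp\Big(\frac{\mu_n}n\sum_t(g(\la_jt)-1)(g(\la_{j'}t)-1)\Big)=1+o(1).
\]
Thus the average over $j\in\cK$ of
$\mathcal L_jI_{\{\mathcal L_j\le n^{1-\eta}\}}$ has, under $\mathbb P_0$, mean
$1-o(1)$ and second moment at most $1+o(1)+n^{1-\eta}/\#\cK=1+o(1)$. It tends to
one in $L^1$, and so does the untruncated average. Hence the uniform mixture of
the $\mathbb P_j$ is within $o(1)$ of $\mathbb P_0$ in total variation.
\end{proof}

\section{Related results and open problems}\label{sec:disc}

After \cite{mz14}, the frequency domain theory of extremes was developed for
averages of the periodogram. Mikosch and Zhao \cite{mz15} treated the integrated
periodogram, Damek \emph{et al.} \cite{dmzz} Whittle estimation, and Zhang and
Xu \cite{zx} the asymptotic normality of tail spectral density estimators. These
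papers do not study the largest ordinate. The closest limit theorems are those
of \cite{dm99,linliu}, which concern one fixed sequence. Our dense case follows
their method, while the sparse case lies outside the range of Gaussian
approximation.

The search for cycles in rare events goes back to Schuster's work on earthquakes
\cite{schuster}. Ader and Avouac \cite{aa} scan his test over many periods and
discuss the effect of clustering, and Vere-Jones \cite{vj} studied frequency
estimation for Poisson processes. Bickel, Kleijn and Rice \cite{bkr} considered
the corresponding problem for photon arrivals and noted the lack of optimality
results. For sinusoids in Gaussian noise, Cai, Eldar and Li \cite{cel} found a
sharp detection boundary using an oversampled periodogram. The truncated second
moment argument in Theorem~\ref{th:detect}(2) is a standard device \cite{is}.
For a single frequency and equal steps, the correction term in
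Lemma~\ref{le:tail}(1) appears in the expansion of Greenwood and Durand
\cite{gd}.

For slowly growing $K$, Proposition~\ref{pr:main} is a statement about
simultaneous Diophantine approximation. It resembles the Poisson laws of Rogers
\cite{rogers} and S\"odergren \cite{sod} for short vectors of random lattices,
whose proofs also sort tuples by their integer relations. Cook and Nguyen
\cite{cn} separate resonant from non-resonant frequencies in their work on the
minimum of random trigonometric polynomials. With unit weights, the $D_j$ are
eigenvalues of a directed Cayley graph of $\bbz/n\bbz$ with $K$ random
generators. The proposition then gives the limit law of
$\max_{1\le j<n/2}|D_j|$ whenever $K\to\infty$ and $K=n^{o(1)}$. Hermon and
Olesker-Taylor \cite{hot} determined the order of the spectral gap of such
graphs.

Our mixing condition is stronger than that of \cite{mz14}, and we have not
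treated a fixed polynomial mixing rate. As in the theory of \cite{mz14}, the
threshold is deterministic. Theorem~\ref{th:detect} concerns tests that use only
the times of the extremes, and it locates the boundary to first order. The power
inside the critical window remains open.

\appendix
\section{Planar random walks}

In this appendix $V=\sum_la_l^2$, $S=\sum_la_l$ and $\ov G=\ov G_\bfa$. Haar
measure of a set $E\subset\bbt^K$ is denoted by $|E|$.

Let $M(z)=\int\ex^{z\cos\phi}$. The von Mises law with parameter $z\ge0$ has
density $\ex^{z\cos\phi}/M(z)$. Write $u(z)=M'(z)/M(z)$ for the mean of
$\cos\phi$ under this law. The power series of $M$ and the relation
$M(z)\sim\ex^z/\sqrt{2\pi z}$ give the standard facts
\begin{equation}\label{eq:vm}
\begin{gathered}
c\min(z,1)\le u(z)\le z/2,\qquad 1-u(z)\asymp\min(1,1/z),\\
E\sin^2\phi=u(z)/z,\qquad E\ex^{z(1-\cos\phi)/2}\le C .
\end{gathered}
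\end{equation}
For $\tau>0$ put $z_l=\tau a_l$. Let $Q$ be the law under which the $\phi_l$ are
independent von Mises angles with parameters $z_l$. Let $\ov Q$ be its average
over common rotations of all the angles. Then $\ov Q$ has density
$M(\tau R)/\prod_lM(z_l)$ with respect to Haar measure. Since $R$ is invariant
under rotation,
\begin{equation}\label{eq:tilt}
\ov G(t)=\prod_lM(z_l)\cdot E_Q\big[I_{\{R\ge t\}}/M(\tau R)\big].
\end{equation}

\begin{lemma}\label{le:walk}
Fix $B$ and $y_0$. Let $K\to\infty$ with $n$, and put $\nu_0=\min(K,\log n)$.
The following hold for large $n$, uniformly over $B$-balanced $\bfa$ and over
$t$ with $\ov G(t)\le y_0/n$.
\begin{enumerate}
\item[\rm(1)] $t\ge c\sqrt{K\nu_0}$.
\item[\rm(2)] For fixed $\vep>0$ and $|t'-t|\le n^{-\vep}$, we have
$|\ov G(t')-\ov G(t)|=o(1/n)$.
\item[\rm(3)] There is $c_0\in(0,1]$, depending only on $B$, such that the
following holds. If the angles $\phi_l$ are independent and each is uniform on
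some set of $h\ge2$ equally spaced points, then
$P(R\ge t)\le4(n^{-c_0}+h^{-c_0K})$.
\item[\rm(4)] The set $E=\{\phi\in\bbt^K:R\ge t\}$ satisfies
$\|I_E*I_E\|_2^2=o(n^{-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split the steps with $a_l\ge1/B$ into $e=\lfloor\nu_0/(8B)\rfloor$ groups,
each of size at least $K/(2Be)$. The sum $Y$ of $a_l\cos\phi_l$ over a group is
symmetric, and $EY^4\le3(EY^2)^2$. By the Paley--Zygmund inequality,
$Y\ge(EY^2/2)^{1/2}$ with probability at least $1/24$. The remaining steps have
a non-negative sum with probability at least $1/2$. Hence
$\ov G(c\sqrt{Ke})\ge24^{-e}/2\ge n^{-1/2}$, which proves (1).

(2) Put $\delta=n^{-\vep}$ and $\gamma=n^{-\vep/3}$. It suffices to prove
\begin{equation}\label{eq:anti}
P(t-\delta\le R<t)\le o(1)\ov G(t)+o(1/n),
\end{equation}
since this can be applied at $t$ and at $t+\delta$. Fix an integer
$e\ge2+3/\vep$, and choose $e$ steps with $1/B\le a_l\le2B$. They exist because
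$\bfa$ is balanced. For each of them, let $\Sigma_l$ be the sum of all the other
steps, and let $\chi_l$ be the angle between step $l$ and $\Sigma_l$. By (1),
$t\to\infty$, so on $\{R\ge t-\delta\}$ we have $t/2\le|\Sigma_l|\le2R$.

If moreover $|\sin\chi_l|<\gamma$ for all the chosen steps, then their
directions lie within $C\gamma$ of the line through the total sum. They then
agree with each other modulo $\pi$ up to $C\gamma$, which has probability
$O(\gamma^{e-1})=o(1/n)$.

Next fix one chosen $l$, and condition on all the other steps, with
$|\Sigma_l|\ge t/2$. Then $\chi_l$ is uniform, and
\[
R^2=|\Sigma_l|^2+a_l^2+2a_l|\Sigma_l|\cos\chi_l .
\]
The event $t-\delta\le R<t$ confines $\cos\chi_l$ to an interval of length
$2B\delta$. Its intersection with $\{|\sin\chi_l|\ge\gamma\}$ therefore has
conditional probability $O(\delta/\gamma)$. If this intersection is not empty,
then every $|\chi_l|\le\gamma/2$ gives $R\ge t$, because
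$\cos(\gamma/2)-\cos\gamma>2B\delta$. In that case $R\ge t$ has conditional
probability at least $\gamma/(2\pi)$. Integrating and summing over the chosen
$l$, we obtain the bound $O(\delta/\gamma^2)\ov G(t)$. This proves
\eqref{eq:anti}.

(3) Put $v=\max(n^{-1/(2K)},1/h)$, so that $v^K=\max(n^{-1/2},h^{-K})$. We show
that $P(R\ge t)\le4v^{cK}$. The steps have mean zero. By Hoeffding's inequality
and (1),
\[
P(R\ge t)\le4\ex^{-t^2/(4V)}\le4\ex^{-c\nu_0}.
\]
This suffices if $v$ exceeds a fixed $v_0>0$, since then
$v^K\ge\ex^{-C\nu_0}$.

Let $v\le v_0$, with $v_0$ small. For uniform angles, the event that
$|\phi_l|\le\pi v$ for all $l$ has probability $v^K\ge n^{-1/2}>\ov G(t)$. Hence
$t\ge S\cos(\pi v)\ge S-CKv^2$. So if $R\ge t$ and $\chi$ is the direction of
the sum, then
\[
\sum_la_l\big(1-\cos(\phi_l-\chi)\big)=S-R\le CKv^2 .
\]
As $\bfa$ is balanced, at least $K/(2B)$ of the angles lie within $Cv$ of
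$\chi$, and thus within $2Cv$ of the first of them. Since $1/h\le v$, each
discrete angle falls into a given arc of length $O(v)$ with probability $O(v)$.
Summing over the possible sets of indices, we get
\[
P(R\ge t)\le2^K(Cv)^{K/(2B)-1}\le v^{K/(4B)}
\]
if $v_0$ is small enough.

(4) We may assume $|E|>0$, so that $t<S$. We have
$\|I_E*I_E\|_2^2=|E|^3\pi_E$, where $\pi_E$ is the probability that
$\phi+\phi'-\phi''\in E$ for three independent uniform points of $E$. We must
show that $\pi_E\to0$.

Let $m_1=\sum_la_lu(z_l)$ and $\sigma^2$ be the mean and variance of
$\sum_la_l\cos\phi_l$ under $Q$. As $\tau$ runs from $0$ to $\infty$, the
continuous function $m_1-2\sigma$ moves from a negative value to $S$. Choose
$\tau$ with $m_1-2\sigma=t$, and put $\nu=\sum_l\min(z_l^2,1)$. From
$t\le m_1\le\tau V/2$ and (1) we get $\tau\ge c\sqrt{\nu_0/K}$. Hence
$\nu\ge c\nu_0\to\infty$. By \eqref{eq:vm},
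\[
\tau\sigma\le C\sqrt\nu,\qquad \tau m_1\ge c\nu,\qquad
E_Q\Big(\sum_la_l\sin\phi_l\Big)^2=m_1/\tau .
\]
In particular $t\ge m_1/2$ for large $n$.

By Chebyshev's inequality, with $Q$-probability at least $1/2$ the real part of
the sum lies in $[t,t+4\sigma]$ and the squared imaginary part is at most
$4m_1/\tau$. On this event $t\le R\le t+4\sigma+2/\tau$. Since
$(\log M)'\le1$, formula \eqref{eq:tilt} gives
\[
|E|\ge\tfrac12\,\ex^{-4\tau\sigma-2}\prod_lM(z_l)\big/M(\tau t).
\]
So the uniform law on $E$ has density at most $\ex^{C\sqrt\nu}$ with respect to
$\ov Q$. By rotation invariance,
\begin{equation}\label{eq:triple}
\pi_E\le\ex^{C\sqrt\nu}\,P\Big(\Big|\sum_la_l\ex^{\ii\chi_l}\Big|\ge t\Big),
\qquad\chi_l=\phi_l+\phi'_l-\phi''_l ,
\end{equation}
where now $\phi,\phi',\phi''$ are independent with law $Q$.

The $\chi_l$ are independent and symmetric, with $E\cos\chi_l=u(z_l)^3$. Put
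$m_3=\sum_la_lu(z_l)^3$. By \eqref{eq:vm},
\[
\tau(m_1-m_3)=\sum_lz_lu(z_l)\big(1-u(z_l)^2\big)\ge c\nu .
\]
Hence $\tau(t-m_3)\ge2c_1\nu$ for some $c_1>0$ and large $n$.

The quantity $1-\cos\chi_l$ is at most three times the sum of the corresponding
quantities for $\phi_l,\phi'_l,\phi''_l$. So
$E\exp(z_l(1-\cos\chi_l)/6)\le C$ by \eqref{eq:vm}. It follows that
$z_l(1-\cos\chi_l)$ has sub-exponential norm $O(\min(z_l,1))$. As
$\sin^2\chi\le2(1-\cos\chi)$, it also follows that $\sin\chi_l$ has squared
sub-Gaussian norm $O(\min(1,1/z_l))=O(u(z_l)/z_l)$.

By Bernstein's inequality, the real part of $\sum_la_l\ex^{\ii\chi_l}$ is within
$c_1\nu/\tau$ of $m_3$, except with probability $2\ex^{-c\nu}$. Its modulus is
then at most $t-c_1\nu/\tau$. For the sum to have modulus at least $t$, the
squared imaginary part must be at least $c_1\nu t/\tau$. The imaginary part is
sub-Gaussian with variance proxy $O(m_1/\tau)=O(t/\tau)$, so this also has
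probability at most $2\ex^{-c\nu}$. By \eqref{eq:triple},
$\pi_E\le4\ex^{C\sqrt\nu-c\nu}\to0$.
\end{proof}

\begin{lemma}\label{le:tail}
Let $t=\sqrt{xV}$ and $\kappa=\sum_la_l^4/V^2$.
\begin{enumerate}
\item[\rm(1)] If $x\to\infty$ and $x\max_la_l^2/V\to0$, then
\[
\ov G(t)=(1+o(1))\exp\big(-x-(1+o(1))\kappa x^2/4\big).
\]
\item[\rm(2)] If $\bfa$ is $B$-balanced and $x\ge1$, then
$\ov G(t)\le C\sqrt x\exp\big(-x-c\min(x^2/K,x)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\tau$ with $\sum_la_lu(z_l)=t$. Then $\tau\sim2t/V$ and
$\max_lz_l\to0$. This $\tau$ maximizes $\tau t-\sum_l\log M(\tau a_l)$. Let
$\Lambda$ be the maximum. We have $\log M(z)=z^2/4-(1+o(1))z^4/64$ as $z\to0$.
Evaluating at $2t/V$ for a lower bound, and using $\tau t-\tau^2V/4\le x$ for an
upper bound, we find $\Lambda=x+(1+o(1))\kappa x^2/4$.

Put $e(v)=M(\tau t)/M(\tau t+v)$ for $v\ge0$. Since $\tau t\sim2x\to\infty$, we
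have $e(v)\to\ex^{-v}$ and $e(v)\le\ex^{-v/2}$. By \eqref{eq:tilt},
\[
\ov G(t)=(1+o(1))\,\ex^{-\Lambda}\sqrt{4\pi x}
\int_0^\infty Q(t\le R\le t+v/\tau)\,\big(-de(v)\big).
\]
Under $Q$ the sum has mean $(t,0)$ and covariance matrix
$(V/2)(\mathrm{Id}+o(1))$. By \eqref{eq:be} applied to discs, we may replace it
by a Gaussian vector at a cost $O(\max_la_l/\sqrt V)=o(x^{-1/2})$, uniformly in
$v$.

The Gaussian probability of the annulus is $O(v/(\tau\sqrt V))$ for all $v$. For
bounded $v$ it is $(1+o(1))v/(\tau\sqrt{\pi V})$. Indeed, given an imaginary
part of order $\sqrt V$, the positive real parts in the annulus form an interval
of length $(1+o(1))v/\tau$ at distance $o(\sqrt V)$ from $t$, and the negative
ones are negligible. Hence the integral equals
$(1+o(1))/(\tau\sqrt{\pi V})=(1+o(1))/\sqrt{4\pi x}$.

(2) Take $\tau=2t/V$ in \eqref{eq:tilt}, so that
$\ov G(t)\le\prod_lM(z_l)/M(2x)$. For all $z\ge0$ we have
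$\log M(z)\le z^2/4-c\min(z^4,z^2)$. Moreover $\sum_lz_l^2/4=x$, at least $K/B$
of the $z_l$ are at least $c\sqrt{x/K}$, and $M(2x)\ge c\,\ex^{2x}/\sqrt x$.
These facts give the bound.
\end{proof}

\section{A coupling for subgroups of the torus}

\begin{lemma}\label{le:group}
Let $\Gamma\subset\Gamma'$ be closed subgroups of $\bbt^s$, with $\Gamma$
finite. Suppose that every character $\bfh\in\bbz^s$ with $|\bfh|\le H$ that is
trivial on $\Gamma$ is also trivial on $\Gamma'$. If $H\ge H_0(s)$, then the
uniform laws on $\Gamma$ and $\Gamma'$ can be coupled so that each coordinate
differs by at most $H^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\delta=H^{-1/2}$ and fix $x\in\Gamma'$. Take a smooth function $f_0\ge0$
supported in $[-1,1]^s$ and equal to one on $[-1/2,1/2]^s$. Let $f$ be the
periodic version of $f_0((\cdot-x)/\delta)$.

Some cube of side at most $\delta/2$ carries at least $c\delta^s$ of the Haar
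measure of $\Gamma'$. By translation invariance, the average of $f$ over
$\Gamma'$ is therefore at least $c\delta^s$. Since
$|\wh f(\bfh)|\le C\delta^s(\delta|\bfh|)^{-2s-1}$, the averages of $f$ over
$\Gamma$ and over $\Gamma'$ differ by at most
\[
\sum_{|\bfh|>H}|\wh f(\bfh)|\le C(\delta H)^{-s-1}=C\delta^{s+1}.
\]
For large $H$ the average over $\Gamma$ is thus positive, so $\Gamma$ contains a
point within $\delta$ of $x$.

We can therefore choose a measurable set $\Omega\subset\Gamma'$ of
representatives of $\Gamma'/\Gamma$ within distance $\delta$ of zero. A uniform
point of $\Gamma'$ is uniquely of the form $\gamma+\omega$ with
$\gamma\in\Gamma$ and $\omega\in\Omega$, and $\gamma$ is uniform on $\Gamma$.
\end{proof}

\end{document}
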